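# Universal spectral statistics in chiral and Andreev star graphs: a proof for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Bohigas–Giannoni–Schmit conjecture is proved for the star graph ensembles of Gnutzmann and Seif in the seven chiral and Andreev symmetry classes. The levels near the symmetry point converge, with all correlation functions, to those of the Gaussian ensembles. In particular the time-averaged first-order form factor, previously calculated to two orders for short times, follows random-matrix theory before and after the Heisenberg time. In class $D$III the limit depends on the parity of the number of bonds. The proof closes the bonds one at a time and follows the scattering matrix of those that remain open.

## I. Introduction

According to Bohigas, Giannoni and Schmit [1], the level statistics of a chaotic quantum system are those of the Gaussian ensemble with the same symmetries. In the Wigner–Dyson classes, periodic-orbit theory has reproduced the first [2], the second [3] and eventually all orders [4] of the form factor. For quantum graphs [5] there are diagrammatic [6] and supersymmetric [7,8] derivations, which stop short of proof (see the review [9]). Rigorous results include mesoscopic statistics for graphs with random connectivity or random vertex matrices [10]. For several random matrix models, microscopic universality has recently been obtained from loop equations [11].

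Less is known in the seven chiral and Andreev classes [12], where the mean density of states itself has universal structure near zero energy. Its Fourier transform is the *first-order form factor*. The leading, self-dual term was found in [13] for the classes $C$ and $C$I. Gnutzmann and Seif constructed star graph ensembles in every class and formulated a generalized conjecture [14]. They then calculated the orders $\tau^0$ and $\tau^1$ in the time $\tau$ [15]. I know of no later derivation of higher orders for these ensembles.

Here the conjecture is proved for all seven ensembles, for all correlation functions and all times. The central scattering matrix is deterministic and each bond carries at most four random variables, in class $C$I a single sign. The proof also reveals an effect that the two known orders miss. A $D$III star graph with an odd number of bonds has a protected zero mode and follows the subclass $D$III-odd, whereas [14] considers $D$III-even. The Wigner–Dyson ensembles are not treated.

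Three ideas are borrowed. Closing a channel is Neretin's projection between compact groups [16], which is closely related to the corner construction of Borodin and Olshanski [17]. Recovering small singular values from a random sample of coordinates is due to Tao and Vu [18]. Controlling squared resolvent entries along a stochastic flow follows the example of Yau and Yin [19].

Section II introduces the form factor (II A), the seven ensembles (II B) and the closing of bonds (II C). Section III states and proves the theorem. It gives bounds (III A), a diagrammatic expansion to all orders (III B), the step beyond all orders (III C) and the passage to the spectrum (III D). The individual classes follow in III E.

## II. The representation of star graphs by effective scattering matrices

### A. The spectrum and the form factor

The graph has $B$ bonds and the wave function has $\mu$ components, with $\mu=2$ in classes $C$ and $C$I and $\mu=4$ otherwise. We write $\chi_i$ and $\rho_i$ for the Pauli matrices in electron–hole and spin space. The central scattering matrix $\mathcal S_C$ acts as $F_{jk}=B^{-1/2}e^{2\pi ijk/B}$ on electrons and as $\bar F$ on holes. The peripheral matrix is $\mathcal S_P=\bigoplus_jp_j$, with independent, identically distributed unitary $\mu\times\mu$ blocks.

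The levels are the numbers $\kappa=\mu B\theta/2\pi g$, where $\theta\in\mathbb R$ and $e^{i\theta}$ is an eigenvalue of $\mathcal S_B=\mathcal S_P\mathcal S_C$. Kramers pairs are counted once, with $g=2$ in classes $D$III and $C$II and $g=1$ otherwise. The form factor at the discrete time $\tau_t=gt/\mu B$ is
$$K_{1,t}=\frac2g\,\mathbb E\operatorname{tr}\mathcal S_B^{\,t}.$$

We only use that $F$ is unitary and symmetric and that
$$|F_{jk}|=B^{-1/2},\qquad \big\|(F_{jk}^2)_{j,k}\big\|\le CB^{-1/4}.\tag{1}$$
For the Fourier matrix this operator norm is at most $\sqrt{2/B}$.

### B. The vertex matrices for the seven symmetry classes

Let $\varphi,\psi$ be uniform phases and $\epsilon,\epsilon'$ uniform signs, all independent. Put
$$p=\begin{pmatrix}0&x\\y&0\end{pmatrix},\quad x_1(z)=\frac1{\sqrt2}\begin{pmatrix}e^{-i\varphi}&-z\\\bar z&e^{i\varphi}\end{pmatrix},\quad x_2(\epsilon,\varphi)=\frac1{\sqrt2}\begin{pmatrix}\epsilon&e^{-i\varphi}\\e^{i\varphi}&-\epsilon\end{pmatrix}.$$
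The ensembles of [14,15] are as follows, where $j=1,2,3$.

| class | $x$ | $y$ | real span of the values of $p$ | $\mathfrak B_0$ | $\omega$ |
|---|---|---|---|---|---|
| $C$ | $e^{i\varphi}$ | $-\bar x$ | $i\chi_1,\ i\chi_2$ | $\mathbb H$ | none |
| $C$I | $\epsilon$ | $-x$ | $i\chi_2$ | $\mathbb H$ | $i\chi_1$ |
| $D$ | $x_1(e^{i\psi})$ | $\bar x$ | $\chi_1,\ \chi_2\rho_3,\ \chi_2\rho_1,\ i\chi_1\rho_2$ | $M_4(\mathbb R)$ | none |
| $D$III | $x_1(i\epsilon)$ | $\bar x$ | $\chi_1,\ \chi_2\rho_3,\ \chi_2\rho_1$ | $M_4(\mathbb R)$ | $i\chi_1\rho_2$ |
| $A$III | $x_2(\epsilon,\varphi)$ | $x_2(\epsilon',\psi)$ | $\chi_1\rho_j,\ i\chi_2\rho_j$ | $M_4(\mathbb C)$ | $\chi_1$ |
| $BD$I | $x_2(\epsilon,\varphi)$ | $\bar x$ | $\chi_1\rho_1,\ \chi_1\rho_3,\ i\chi_2\rho_2$ | $M_4(\mathbb R)$ | $\chi_1$ |
| $C$II | $x_2(\epsilon,\varphi)$ | $-x$ | $i\chi_2\rho_j$ | $M_2(\mathbb H)$ | $\chi_1$ |

Of the law of $p$ we only use the span and $\mathbb Ep=0$. The real algebra generated by this span and $i\chi_3$ is $\mathfrak B_0$. The entry $M_4(\mathbb R)$ is the tensor product of the algebras generated by $\{\chi_1,\chi_2\}$ and $\{\rho_1,\rho_3\}$. The entry $M_2(\mathbb H)$ is the Clifford algebra of four anticommuting square roots of $-1$. Where $\omega$ is listed, it lies in $\mathfrak B_0$ and satisfies $\omega z\omega^{-1}=z^\dagger$ for each generator $z$.

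To treat all classes together, set $\hat w=\begin{pmatrix}0&w^\dagger\\w&0\end{pmatrix}$ and regard it as a real symmetric matrix. Each bond then has real dimension $d=4\mu$. Define
$$S=\widehat{\mathcal S_C},\qquad\sigma_j=\widehat{p_j^\dagger},\qquad\Sigma=\bigoplus_j\sigma_j,\qquad u=\hat1,\qquad v=\widehat{i\chi_3}.$$
These matrices are symmetric and orthogonal, and the $d\times d$ blocks of $S$ are $S_{jk}=(\operatorname{Re}F_{jk})u+(\operatorname{Im}F_{jk})v$. Each eigenvalue $e^{i\theta}$ of $\mathcal S_B$ gives the eigenvalues $\pm2\sin(\theta/2)$ of
$$M=\Sigma-S,$$
twice each.

Let $\mathfrak B$ be the real algebra generated by $uv$ and all $\sigma u$. These generators have the form $\operatorname{diag}(z,z^\dagger)$. If $\omega$ is listed, then $\mathfrak B=\{\operatorname{diag}(b,\omega b\omega^{-1}):b\in\mathfrak B_0\}$. Otherwise $\mathfrak B=\mathfrak B_0\oplus\mathfrak B_0$. Indeed, one obtains $\pm\operatorname{diag}(1,-1)$ from the product of $i\chi_1,i\chi_2,i\chi_3$ in class $C$, and from the product of the four listed matrices in class $D$.

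Let $\mathcal K_n$ be the group of orthogonal $n\times n$ block matrices with blocks in $\mathfrak B$. Let $\mathfrak A\subset M_d(\mathbb R)$ be the commutant of $\mathfrak B$. The orthogonal projection $\varpi$ onto $\mathfrak A$ is the average over conjugation by $\mathcal K_1$. Conjugation by $u$ preserves both algebras. With $\tilde A=uAu$ we have
$$zA=\tilde Az\qquad(z\in u\mathfrak B,\ A\in\mathfrak A).\tag{2}$$
We write $\Pi A=u(\varpi A)u$.

Let $\mathcal M_n$ consist of the symmetric orthogonal $n\times n$ block matrices $X$ with blocks in $u\mathfrak B$ and $\varpi\sum_aX_{aa}=0$. Explicitly, $X=\hat w$ with $w$ unitary in $M_n(\mathfrak B_0)$. If $\omega$ is listed, $w$ must also satisfy $(\omega w)^2=\omega^2$ and $\operatorname{tr}\omega w=0$. Thus $\mathcal M_n$ is the compact symmetric space of the class. The table shows that $u,v,\sigma\in\mathcal M_1$ and $S\in\mathcal M_B$.

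The group $\mathcal K_n$ acts transitively on $\mathcal M_n$ by conjugation. Let $\mathcal K_n'$ be the commutator subgroup of its identity component. It is $SO(4n)$, $SU(4n)$, $Sp(n)$ or $Sp(2n)$, taken twice in classes $C$ and $D$. It acts transitively on each component of $\mathcal M_n$.

Finally, define two maps on $M_d(\mathbb R)$,
$$\mathcal EA=\mathbb E\,\sigma A\sigma,\qquad\mathcal TA=\tfrac12(uAu+vAv).$$
Both are self-adjoint contractions and equal $\Pi$ on $\mathfrak A$. The product $\mathcal{ET}$ is an average of conjugations by $\sigma u$ and $\sigma v$. A vector fixed by an average of isometries is fixed by each of them, so a fixed vector of $\mathcal{ET}$ lies in $\mathfrak A$. Hence
$$\sup_{0\le s\le1}\big\|(1-s\mathcal{ET})^{-1}|_{\mathfrak A^\perp}\big\|<\infty.\tag{3}$$

### C. The successive closing of bonds

Relabel the bonds by an independent uniform permutation. Let $J$ be a set of *open* bonds and $K$ its complement. We call $J$ *regular* if $\Sigma_K-S_{KK}$ is invertible. In that case define a symmetric $B\times B$ block matrix by
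$$Z^J_{KK}=(\Sigma_K-S_{KK})^{-1},\qquad Z^J_{KJ}=Z^J_{KK}S_{KJ},\qquad Z^J_{JJ}=S_{JJ}+S_{JK}Z^J_{KJ}.$$
Otherwise put $Z^J=0$. The block $S^J=Z^J_{JJ}$ is the effective scattering matrix of the open bonds. For $J=[n]=\{1,\dots,n\}$ we write $Z^n$ and $S_n$. For any fixed $J$, the matrix $S^J$ is independent of $\Sigma_J$ and has the law of $S_{|J|}$. This law is invariant under permutations of the labels.

For regular $J$ one has $S^J\in\mathcal M_{|J|}$. Its blocks lie in $u\mathfrak B$. It is orthogonal because $S$ maps $(\xi,Z^J_{KJ}\xi)$ to $(S^J\xi,\Sigma_KZ^J_{KJ}\xi)$. By (2), the trace condition need only be tested against $A=\tilde A\in\mathfrak A$. With $z=S_{KK}$ we have $S_{KJ}S_{JK}=1-z^2=(\Sigma_K-z)\Sigma_K+z(\Sigma_K-z)$. This gives $\operatorname{tr}AS^J=\operatorname{tr}AS+\operatorname{tr}A\Sigma_K=0$.

Now let $J$ be regular and $L\subset J$. If $r=(\Sigma_L-Z^J_{LL})^{-1}$ exists, then $J\setminus L$ is regular. Block inversion gives, for $a,b\notin L$,
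$$Z^{J\setminus L}_{ab}=Z^J_{ab}+Z^J_{aL}\,r\,Z^J_{Lb},\qquad Z^{J\setminus L}_{Lb}=rZ^J_{Lb},\qquad Z^{J\setminus L}_{LL}=r.\tag{4}$$

## III. The spectral statistics at all times

The positive levels of the Gaussian ensembles have a joint density proportional to $\prod_{i<j}|E_i^2-E_j^2|^\beta\prod_iE_i^\alpha e^{-E_i^2}$, with the following exponents [12].

| | $C$ | $C$I | $D$ | $D$III-even | $D$III-odd | $A$III | $BD$I | $C$II |
|---|---|---|---|---|---|---|---|---|
| $(\beta,\alpha)$ | (2,2) | (1,1) | (2,0) | (4,1) | (4,5) | (2,1) | (1,0) | (4,3) |

The spectrum is symmetric, and $D$III-odd has an additional level at zero. The *Gaussian limit* is the limiting point process near zero, in units of the mean spacing. If $d^{\rm GE}$ is its mean density, its form factor is
$$K_1^{\rm GE}(\tau)=2\int(d^{\rm GE}(\kappa)-1)e^{-2\pi i\kappa\tau}d\kappa.$$

**Theorem.** *In each of the seven ensembles the levels $\{\kappa_j\}$ converge in distribution to the Gaussian limit of the class as $B\to\infty$. In class $D$III the limit is $D$III-even along even $B$ and $D$III-odd along odd $B$. For Schwartz functions $f_1,\dots,f_k$, the moments $\mathbb E\prod_i\sum_jf_i(\kappa_j)$ converge as well. In particular, for every smooth $\phi$ with compact support in $(0,\infty)$,*
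$$\frac g{\mu B}\sum_{t\ge1}\phi(\tau_t)K_{1,t}\longrightarrow\int_0^\infty\phi(\tau)K_1^{\rm GE}(\tau)\,d\tau.\tag{5}$$
*The same holds for all symmetric unitary $F$ obeying (1), and for every fixed law of unitary $p$ with mean zero and the listed span.*

We shall show that $S_n$ approaches the invariant measure on a component of $\mathcal M_n$, and that $S_n$ determines the low-lying levels.

Below, $|\cdot|$ is the Hilbert–Schmidt norm and $\|\cdot\|$ the operator norm. The number $n$ exceeds a fixed constant. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-D})$ for every $D$. No constant depends on $n$ or $B$.

### A. The bounds on the effective scattering matrix

Put $\Lambda_n=\max_{a,b}|(S_n)_{ab}|$. Let $\mathcal P_n$ be the self-adjoint operator on $M_d(\mathbb R)^n$ with blocks $A\mapsto(S_n)_{ab}A(S_n)_{ba}$. We compare it with the operator $\Theta_n$ whose blocks all equal
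$$\vartheta_n=\mathcal T\big(B-(B-n)\mathcal{ET}\big)^{-1}.$$
By (3), $\vartheta_n=\Pi/n+\vartheta_n'$, where $\vartheta'_n$ acts on $\mathfrak A^\perp$ and is $O(1/B)$. Correspondingly $\Theta_n=\Theta_n^0+\Theta_n'$. The resolvent identity gives
$$\vartheta_{n-1}=\vartheta_n+\vartheta_n\mathcal E\vartheta_n+O(n^{-3}).\tag{6}$$

Set $Q_n=\mathcal P_n-\Theta_n$. By (2) and orthogonality, $Q_n$ annihilates constant vectors with values in $\mathfrak A$ when $[n]$ is regular. The blocks of $Q_B$ are fixed linear combinations of $\operatorname{Re}F_{jk}^2$ and $\operatorname{Im}F_{jk}^2$, so $\|Q_B\|\le CB^{-1/4}$.

Call $J$ *flat* if it is regular and all blocks of $S^J$ have norm at most $|J|^{-2/5}$. Let $\Omega_n$ be the event that $[l]$ is flat and $\|Q_l\|\le l^{-1/10}$ for all $n\le l\le B$.

**Lemma 1.** *For every $\eta>0$, $\ \mathbb P(\Omega_n^c)+\mathbb P(\Lambda_n>n^{-1/2+\eta})=O(n^{-\infty})$.*

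*Proof.* Condition on the identities and the reflections of the closed bonds, work on $\Omega_n$, and drop the index $n$. The next bond $k$ is uniform among the open ones, and its $\sigma$ is independent. We write $\mathbb E'$ for the average over both. Closing $k$ adds
$$\Delta_{ab}=S_{ak}rS_{kb},\qquad r=\sigma+\sigma S_{kk}\sigma+O(|S_{kk}|^2),$$
to $S_{ab}$ and then deletes row and column $k$. Deletion decreases all norms used below.

Fix an even $q\ge100$. We write $\varepsilon_n$ for quantities of the form $C(n^{-1-c}+B^{-1})$, where $C,c>0$ depend on $q$. Note that $\prod_{n\le B}(1+\varepsilon_n)$ is bounded.

*The operator $Q$.* The terms of $\mathcal P$ linear in $\Delta$ have blocks such as
$$(S_{ak}r\otimes1)(1\otimes S_{ab})(S_{kb}\otimes1).$$
Each term is an orthogonal matrix between two block-diagonal matrices. Its norm is $O(\Lambda^2)$, and its mean is $O(\Lambda^3)$ because $\mathbb E\sigma=0$.

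The quadratic term has blocks $\mathcal P_{ak}(r\otimes r)\mathcal P_{kb}$. Its norm is $O(\Lambda^2)$, since $\sum_a|S_{ak}|^4\le d\Lambda^2$. Its mean is $\mathcal{PEP}/n+O(\Lambda^3)$.

By (6), $Q$ is therefore replaced by $Q+H+\xi$, where $\mathbb E'\xi=0$, $\|\xi\|\le Cn^{-4/5}$ and
$$H=\frac1n\big(Q\mathcal EQ+Q\mathcal E\Theta'+\Theta'\mathcal EQ\big)+O(n^{-6/5}).$$
In Schatten norms this implies $\|H\|_q\le\varepsilon_n(\|Q\|_q+n^{-1/7})$ and $\|\xi\|_q^2\le\varepsilon_nn^{-2/7}$. Expand $\operatorname{tr}(Q+H+\xi)^q$. Terms linear in $\xi$ have mean zero, and Hölder's inequality bounds the others. Hence
$$\mathbb E'\|Q_{n-1}\|_q^q\le(1+\varepsilon_n)\|Q_n\|_q^q+Cn^{-1-q/7}.\tag{7}$$

*The entries.* Put
$$\Phi=\sum_{a,b}|S_{ab}|^q,\qquad\Psi=\sum_a|S_{aa}|^q,\qquad V=\Phi+\sqrt n\,\Psi.$$
We apply $|x+y|^q\le|x|^q+q|x|^{q-2}\langle x,y\rangle+C|x|^{q-2}|y|^2+C|y|^q$ and bound the three increments in turn. The blocks of $Q$ have bounded absolute row and column sums. Interpolation therefore gives $\|Q\|_{\ell^s\to\ell^s}\le Cn^{-1/(5s)}$ for $s\ge2$.

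(i) Let $\bar r_k=\mathcal ES_{kk}+O(|S_{kk}|^2)$ be the average of $r$ over $\sigma$. Then $\mathbb E'\Delta=S\operatorname{diag}(\bar r)S/n$. The Schatten $q$-norm dominates the entrywise $\ell^q$-norm. The linear term in $\Phi$ is thus at most $Cn^{-1}\Phi^{1-1/q}\Psi^{1/q}\le\varepsilon_nV$.

On the diagonal, $\mathbb E'\Delta_{aa}=n^{-1}[(Q+\Theta'+\Theta^0)\bar r]_a$. Since $\varpi\sum_kS_{kk}=0$, the $\ell^q$-norm of $\Theta^0\bar r$ is at most $C\Lambda\Psi^{1/q}$. Also $\|\Theta'\|_{\ell^q\to\ell^q}\le Cn/B$. So the linear term in $\Psi$ is at most $\varepsilon_n\Psi$.

(ii) Put $P_{ab}=|S_{ab}|^2$, so that $\mathbb E'|\Delta_{ab}|^2\le C(P^2)_{ab}/n$. The matrix $P'_{ab}=P_{ab}-d/n$ is $d$ times a compression of $Q$, and $(P^2)_{ab}=d^2/n+(PP')_{ab}$. By Hölder's inequality, $PP'$ contributes at most $Cn^{-1}\|P'\|_{\ell^{q/2}\to\ell^{q/2}}\Phi\le\varepsilon_n\Phi$ to $\Phi$. The constant part contributes at most $\varepsilon_n\Phi+Cn^{2-q/2}$, because $|x|^{q-2}/n\le n^{-2/q}|x|^q+n^{1-q/2}$.

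On the diagonal, Jensen's inequality gives $(P^2)_{aa}^{q/2}\le C\Lambda^2\sum_k|S_{ka}|^q$. The contribution to $\sqrt n\,\Psi$ is thus at most $Cn^{-1}(\sqrt n\Lambda^2)^{2/q}V\le\varepsilon_nV$.

(iii) We have $\mathbb E'\sum_{a,b}|\Delta_{ab}|^q\le Cn^{-1}\Lambda^{q-2}\Phi\le\varepsilon_nV/\sqrt n$.

Together these bounds give
$$\mathbb E'V_{n-1}\le(1+\varepsilon_n)V_n+Cn^{2-q/2}.\tag{8}$$
Iterate (7) and (8) from $n=B$, where (1) applies. On $\Omega_{n+1}$ the set $[n]$ is regular, and
$$\mathbb E[\|Q_n\|^q;\Omega_{n+1}]\le Cn^{-q/7},\qquad\mathbb E[\Lambda_n^q;\Omega_{n+1}]\le Cn^{3-q/2}.$$
As $q$ is arbitrary, Markov's inequality and a sum over the first step at which a bound fails prove the lemma. ∎

**Lemma 2.** *For every $q\ge1$ and all labels $a,b\le B$,*
$$\mathbb E\Big[\Big(|Z^n_{ab}|+\sum_{c\le n}|Z^n_{ac}|^2\Big)^q;\Omega_n\Big]\le C_q.$$
*If $a\ne b$, then also $\mathbb E[|Z^n_{ab}|^q;\Omega_n]\le C_qn^{-2q/5}$.*

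*Proof.* Put $R_l=1+|Z^l_{ab}|+|Z^l_{a[l]}|^2+|Z^l_{b[l]}|^2$. If $[l]\cup\{a,b\}$ is flat, then (4) gives $R_l\le C_0$, and also $|Z^l_{ab}|\le Cl^{-2/5}$ for $a\ne b$. By Lemma 1, flatness fails with probability $O(l^{-\infty})$.

Now condition also on the identities of $a$ and $b$. On $\Omega_l$, every step multiplies $R_l$ by at most a constant. By (4), closing $k\notin\{a,b\}$ increases $R_l$ by at most
$$C\sum_{c\in\{a,b\}}\big(|Z^l_{ck}|^2+|(Z^l_{c[l]}S_l)_k|^2\big).$$
The sum of this over $k$ is at most $CR_l$, because $S_l$ is orthogonal. Hence $\mathbb E'R_{l-1}^q\le(1+C/l)R_l^q$ at all but two steps.

Let $l$ be the largest index with $R_l>C_0$, if there is one. Then $R_l\le C$ on $\Omega_l$. Summing over the possible values of $l$ gives
$$\mathbb E[R_n^q;\Omega_n]\le C_0^q+\sum_{l\ge n}(l/n)^CO(l^{-\infty})\le C_q.$$
The second claim follows by applying the Cauchy–Schwarz inequality on the event that $[n]\cup\{a,b\}$ is not flat. ∎

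### B. The diagrammatic expansion to all orders

By compactness, it suffices to prove the theorem along sequences of $B$, of fixed parity, on which the law of every $S_n$ has a limit $\nu_n$. We fix such a sequence. By Lemma 1, a matrix with law $\nu_n$ lies in $\mathcal M_n$ and satisfies
$$\Lambda\le n^{-1/2+\eta},\qquad\|\mathcal P-\Theta^0\|\le n^{-1/10},\tag{9}$$
except with probability $O(n^{-\infty})$.

Let $O\in\mathcal K_m$ act on the first $m$ bonds. Let $f$ be a polynomial in finitely many blocks of $X=\sqrt n\,S$. Define
$$\delta_n(f)=\int\big[f(OXO^T)-f(X)\big]\,d\nu_n(S).$$

**Proposition 3.** *For fixed $m$ and $f$, $\ \delta_n(f)=O(n^{-\infty})$, uniformly in $O$.*

*Proof.* Suppose that $\delta_n(f)=O(n^{-\gamma})$ for every polynomial $f$. By (9) this holds with $\gamma=-1/4$. We show that $\gamma$ can be increased by $1/2$.

*The recursion.* Closing bond $k$ replaces $X_{ab}$ by
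$$(1-1/n)^{1/2}\big(X_{ab}+n^{-1/2}U_{ab}+n^{-1}U'_{ab}+\cdots\big),$$
where $U_{ab}=X_{ak}\sigma X_{kb}$ and $U'_{ab}=X_{ak}\sigma X_{kk}\sigma X_{kb}$. This map commutes with $O$. By permutation invariance, $k$ may be any label that is outside $[m]$ and does not occur in $f$. Lemma 1 allows us to truncate the expansion at any order. The order $n^{-1/2}$ has mean zero, and the hypothesis applies to the orders $n^{-3/2}$ and higher. Thus
$$\delta_{n-1}(f)=\delta_n(f)+n^{-1}\delta_n(\mathcal Lf)+O(n^{-\gamma-3/2}),$$
$$\mathcal Lf=-\tfrac12X\cdot\nabla f+\mathbb E_\sigma\big[\tfrac12\nabla^2f(U,U)+\nabla f\cdot U'\big].$$

*The diagrams.* Introduce an auxiliary centered Gaussian symmetric array, with independent blocks for different unordered pairs of labels. Off-diagonal blocks have the covariance of $u$ times a Haar element of $\mathcal K_1$. Equivalently, the mean of $X_{ab}AX_{ba}$ is $\Pi A$. The Gaussian mean of $U_{aa}$ is then $\Pi\sigma=0$. We give the diagonal blocks the covariance of $U_{aa}$.

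Wick monomials with respect to this array span all polynomials. Draw a Wick monomial $f$ of degree $h\ge1$ as a diagram with one vertex for each label and one line for each factor. Apply Wick's theorem to the blocks $X_{ak}$ in $\mathcal Lf$. Three kinds of terms arise.

1. *Double contractions* give the covariance of $U$. It equals that of the auxiliary array, because $\Pi\mathcal E\Pi=\Pi$ and $\Pi\sigma=0$. Together with $-\frac12X\cdot\nabla$ they form the Ornstein–Uhlenbeck generator, which gives $-hf/2$.

2. *Single contractions* within one factor $U_{aa}$ vanish. By (2), the others leave a polynomial free of $k$, multiplied by an entry of $\varpi X_{kk}$ or of $X_{bk}AX_{kc}-\delta_{bc}\tilde A$ with $A\in\mathfrak A$. On $\mathcal M_n$ both expressions sum to zero over $k\le n$. All but boundedly many $k$ give the same value of $\delta_n$. That value is therefore $O(n^{-\gamma-1})$.

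3. *Uncontracted terms* form a sum $\mathcal L_+f$ of Wick monomials. Either two lines $ab,ce$ are replaced by $ak,kb,ck,ke$, or one line $ab$ is replaced by $ak,kk,kb$.

Consequently
$$\delta_{n-1}(f)=\Big(1-\frac h{2n}\Big)\delta_n(f)+\frac1n\delta_n(\mathcal L_+f)+O(n^{-\gamma-3/2}).\tag{10}$$

*Large diagrams are small.* The operation $\mathcal L_+$ adds a vertex of degree four and preserves the other degrees. Every vertex stays connected to a vertex of $f$. A diagram of $\mathcal L_+^sf$ thus has $s$ new vertices, of which at most $2h$ are adjacent to vertices of $f$. Each of the remaining ones is joined to some other new vertex by exactly one or two lines. Otherwise it would carry two loops or a fourfold line, and so would be disconnected from the vertices of $f$.

As the degrees are bounded, a greedy choice gives $t\ge s/C-C$ disjoint pairs of this kind, with no line between different pairs. By permutation invariance we may average the labels of these $2t$ vertices over disjoint sets of $n'=\lfloor n/3t\rfloor$ unused labels outside $[m]$. The average factorizes, and each pair contributes
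$$n'^{-2}\sum_{a,b}y_aN_{ab}z_b.$$
Here $y_a$ and $z_b$ collect the other lines at the pair, and they are $O(n^{4\eta})$. The number $N_{ab}$ is an entry of $X_{ab}$ or of $n(\mathcal P-\Theta^0)_{ab}$. By (9), $\|N\|\le n^{9/10}$. Choosing $\eta$ small, we obtain
$$\delta_n(\mathcal L_+^sf)=O(n^{1-t/10}),$$
and the same bound holds for each diagram separately. For large $s$ this is $O(n^{-\gamma-1/2})$.

*Descent.* Suppose that $\delta_n(\mathcal L_+f)=O(n^{-\gamma-1/2})$. Iterating (10) from a large index $l$ down to $n$ gives
$$|\delta_n(f)|\le C(n/l)^{1/2}l^{1/4}+Cn^{-\gamma-1/2}.$$
The first term disappears as $l\to\infty$. Applying this to the diagrams of $\mathcal L_+^{s-1}f,\dots,\mathcal L_+f,f$ in turn completes the induction. ∎

### C. The circular ensembles

An asymptotic expansion of moments does not determine the law $\nu_n$. To go further, we apply Proposition 3 to a square at a much larger index $N$, and let $N\to\infty$ at fixed $n$.

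**Proposition 4.** *The total variation distance between $\nu_n$ and its average over $\mathcal K_n'$ is $O(n^{-\infty})$.*

*Proof.* Let $I$ be an ordered $m$-tuple of distinct labels larger than $B/2$, and put $Y_I^n=(Z^n_{II},Z^n_{I[n]})$. Draw $O\in\mathcal K_m$ commuting with $\Sigma_I$, by any fixed random rule that depends only on $\Sigma_I$. Write $OY_I^n=(OZ^n_{II}O^T,OZ^n_{I[n]})$. Let $\langle\cdot\rangle$ denote the average over $I$ and $O$ for a given labelled graph.

*Step 1: polynomials.* We claim that, for fixed $n$ and every polynomial $f$,
$$1_{\Omega_n}\big\langle f(OY^n_I,O,\Sigma_I)-f(Y^n_I,O,\Sigma_I)\big\rangle\to0\quad\text{in probability as }B\to\infty.\tag{11}$$

Take $N>n$. For a monomial $f$ of bounded degree in $(Y^N_I,O,\Sigma_I)$, let $D_I$ be the corresponding difference. Let $\hat D_I$ be its truncation at a large constant. For disjoint tuples $I,I'$,
$$\mathbb E\langle\hat D\rangle^2=\mathbb E\hat D_I\hat D_{I'}+O(1/B).$$

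The set $J=I\cup I'\cup[N]$ is flat except with probability $O(N^{-\infty})$. When it is flat, the truncation is inactive. By (4), $f(Y_I^N,O,\Sigma_I)D_{I'}$ is then a function $\Gamma(S^J)$ of boundedly many blocks, analytic near zero. Its parameters are the reflections and rotations on $I$ and $I'$. They range over a compact set and are independent of $S^J$.

Conjugating $S^J$ by $O$ maps $Y^N_I$ to $OY^N_I$ and leaves $Y^N_{I'}$ unchanged. Hence
$$D_ID_{I'}=\Gamma(OS^JO^T)-\Gamma(S^J).$$
Taylor expansion and Proposition 3 give $\limsup_B\mathbb E\langle\hat D\rangle^2=O(N^{-\infty})$. Lemma 2 and the Cauchy–Schwarz inequality remove the truncation:
$$\limsup_B\mathbb E\big[|\langle D\rangle|;\Omega_N\big]=O(N^{-\infty}).\tag{12}$$
The bound is uniform, since there are finitely many such monomials up to relabelling.

With $L=[N]\setminus[n]$, equation (4) gives
$$Z^n_{II}=Z^N_{II}+Z^N_{IL}Z^n_{LL}Z^N_{LI},\qquad Z^n_{I[n]}=Z^N_{I[n]}+Z^N_{IL}Z^n_{L[n]}.$$
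This polynomial map commutes with $O$, and its coefficients do not depend on $I$. By Lemma 2, on $\Omega_n$ they are at most $N$ except with probability $O(1/N)$. So (11) is a sum of $N^C$ terms of the type (12), with coefficients at most $N^C$. Letting first $B$ and then $N$ tend to infinity proves (11).

*Step 2: bounded functions.* For $m=2$, (11) extends to bounded continuous functions $f$, which may also depend on $S_n$.

Suppose that it does not. By Lemma 2 and a diagonal selection, we can then choose one graph for each of infinitely many $B$, with the following properties. The difference for $f$ stays away from zero, and $S_n$ converges. Each moment $\langle|Y^n_{(a,b)}|^q\rangle$ has a finite limit $m_q$. Finally, (11) holds as an ordinary limit for all monomials, both for the given rule and for the rules used next.

It suffices to show that $m_q\le(Cq)^q$ for even $q$. Indeed, limit laws of $(Y,O,\Sigma_I)$ and $(OY,O,\Sigma_I)$ are then determined by their common moments, which is a contradiction.

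Choose $k_a\in\mathcal K_1$, measurably in $\sigma_a$, with $k_a\sigma_ak_a^T=u$, and put $k=\bigoplus_{a\in I}k_a$. Let $m$ be a power of two. Let $o$ be an orthogonal $m\times m$ Hadamard matrix with independent random signs on its columns. Then $O=k^T(o\otimes1)k$ commutes with $\Sigma_I$.

The part of $OY_I^n$ belonging to the first two bonds has, up to the fixed factors $k_a^T$, entries that are polynomials of degree at most two in the signs. Its mean square is at most $Cv_I$, where $v_I$ is the mean of $|Y^n_{(a,b)}|^2$ over pairs in $I$. Bonami's inequality [20] states that $\|\cdot\|_{L^q}\le(q-1)\|\cdot\|_{L^2}$ for such polynomials. Therefore (11) gives
$$m_q\le(Cq)^q\limsup_B\langle v_I^{q/2}\rangle.$$
In the expansion of $v_I^{q/2}$, all but a fraction $O(1/m)$ of the terms involve disjoint pairs. Their averages factorize as $B\to\infty$. Letting $m\to\infty$ gives $m_q\le(Cq)^qm_2^{q/2}$, as required.

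*Step 3: two bonds.* Let $m=2$, and let $O$ be Haar distributed in the stabilizer $\mathcal K(\Sigma_I)\subset\mathcal K_2$ of $\Sigma_I$. When $[n]$ is regular and $Z^n_{II}$ is invertible, (4) can be solved for $S'=S^{I\cup[n]}$:
$$S'_{II}=\Sigma_I-(Z^n_{II})^{-1},\qquad S'_{I[n]}=(Z^n_{II})^{-1}Z^n_{I[n]},\qquad S'_{[n][n]}=S_n-Z^n_{[n]I}S'_{I[n]}.$$
Replacing $Y^n_I$ by $OY^n_I$ replaces $S'$ by $OS'O^T$.

Let $\zeta$ be a continuous cutoff in the invariant quantity $|Z^n_{II}-\Sigma_I|$, equal to one below $1/4$ and zero above $1/2$. By Lemma 1, $\mathbb E[\zeta;\Omega_n]=1-O(n^{-\infty})$. For continuous $\phi$ with $|\phi|\le1$, apply Step 2 to $\zeta\,\phi(S',O,\Sigma_I)$. This gives
$$\limsup_B\big|\mathbb E\phi(OS'O^T,O,\Sigma_I)-\mathbb E\phi(S',O,\Sigma_I)\big|=O(n^{-\infty}),$$
uniformly in $\phi$.

Let $\ell(O)$ be the total variation distance between $\nu_{n+2}$ and its image under $O$. Since $S'$ is independent of $(O,\Sigma_I)$, the supremum over $\phi$ yields $\mathbb E\ell(O)=O(n^{-\infty})$. The function $\ell$ is subadditive, so its supremum on a compact group is at most twice its Haar mean. Hence
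$$\mathbb E\sup_{O\in\mathcal K(\sigma\oplus\sigma')}\ell(O)=O(n^{-\infty}).\tag{13}$$

*Step 4: the whole group.* For $b\in\mathfrak B$, put $z=b+\sigma b\sigma'$. The matrix $\xi(z)=\begin{pmatrix}0&z\\-z^T&0\end{pmatrix}$ commutes with $\sigma\oplus\sigma'$. Since $\mathbb Ez=b$, the space $\mathfrak B$ has a basis of elements $z_i=b_i+\sigma_ib_i\sigma_i'$, with $(\sigma_i,\sigma_i')$ in the support of the law of $(\sigma,\sigma')$.

The matrices $\xi(z_i)$ span the off-diagonal part of the Lie algebra of $\mathcal K_2'$. They generate an ideal that meets every simple factor, and hence the whole algebra. By the orbit theorem (see [21]), some finite product map $(t_j)\mapsto\prod_je^{t_j\xi(z_{i_j})}$ is a submersion at some point. Its image contains a fixed ball, also when the pairs $(\sigma_i,\sigma_i')$ vary in small neighborhoods. A fixed power of this ball is the compact connected group $\mathcal K_2'$.

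These neighborhoods have positive probability. Each of them therefore contains a pair for which the supremum in (13) is $O(n^{-\infty})$. It follows that $\sup_{\mathcal K_2'}\ell=O(n^{-\infty})$.

Finally, Givens elimination writes every element of $\mathcal K'_{n+2}$ as a product of $O(n^2)$ such two-bond rotations. Permutation invariance and subadditivity complete the proof. ∎

### D. The spectrum near the symmetry point

Let $M_N=\Sigma_{[N]}-S_N$, so that $M_B=M$. Let $\mathcal N_N(x)$ be the number of eigenvalues of $NM_N$ in $(-x,x)$.

**Proposition 5.** *Let $N=n^{12}\le B$. With probability $1-O(1/n)$, for all $0<x\le n^{1/6}$,*
$$\mathcal N_N\big((1-Cn^{-1/6})x\big)\le\mathcal N_B(x)\le\mathcal N_N\big((1+Cn^{-1/6})x\big).$$
*Moreover, $\mathbb E\,\mathcal N_B(x)^q\le C_q(1+x)^{3q}$ for all $x>0$ and $q\ge1$.*

*Proof.* For $l>n$ and $L=[l]\setminus[n]$, put
$$G_l=Z^n_{LL},\qquad T_l=Z^n_{L[n]},\qquad W_l=(1+T_l^TT_l)/l.$$
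On $\Omega_n$, equation (4) shows that $G_l$ is the inverse of the $LL$ block of $M_l$. Lemma 2 gives $\mathbb E[|G_l|^q;\Omega_n]\le C_q(ln^{-2/5})^q$. For each $l$ we thus have
$$\mathbb P(\|G_l\|>ln^{-1/3})=O(n^{-\infty}).\tag{14}$$
Interlacing now gives $\mathbb P(\mathcal N_B(n^{1/3})>dn)=O(n^{-\infty})$, which implies the moment bound.

For $|\lambda|\,\|G_l\|\le\eta<1$, the Schur complement of $M_l-\lambda$ on $[n]$ is
$$M_n-\lambda\big[1+T_l^T(1-\lambda G_l)^{-1}T_l\big].$$
The bracket lies between $lW_l/(1+\eta)$ and $lW_l/(1-\eta)$. The inertia of $G_l^{-1}-\lambda$ does not depend on $\lambda$. By additivity of inertia, $\mathcal N_l(x)$ lies between the numbers of eigenvalues of $W_l^{-1/2}M_nW_l^{-1/2}$ of modulus less than $x/(1\pm\eta)$. By (14), for $l\in\{N,B\}$ and $x\le2n^{1/6}$ we may take $\eta=2n^{-1/6}$. It remains to show that $W_N=(1+O(1/n))W_B$ as quadratic forms.

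Condition on the graph and on the identities of the first $n$ bonds. This fixes $W_B$, and the block rows of $T_l$ are a uniform sample without replacement from those of $T_B$. By Lemma 2, the mean fourth power of the row norms of $T_B$ is at most $n$, except with probability $O(1/n)$. Chebyshev's inequality then gives $\|W_N-W_B\|\le Cn^{-5}$ with probability $1-O(1/n)$.

For a lower bound on $W_B$, take $l=n^3$. On $\Omega_n$ we have $\|(S_l)_{[n][n]}\|\le n\,l^{-2/5}\le1/2$. Also $T_l=(\Sigma_L-(S_l)_{LL})^{-1}(S_l)_{L[n]}$. Since $S_l$ is orthogonal, $|T_l\xi|^2\ge1/8$ for every unit vector $\xi$.

Choose for $\xi$ a lowest eigenvector of $W_B$. The conditional mean of $|T_l\xi|^2$ is at most $l\lambda_{\min}(W_B)$. If $\lambda_{\min}(W_B)<1/(16l)$, then $\Omega_n$ has conditional probability at most $1/2$. Hence $W_B\ge1/(16n^3)$ except with probability $2\mathbb P(\Omega_n^c)$. The comparison follows. ∎

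### E. The limit for chiral and Andreev graphs

Let first $B\to\infty$ and then $n\to\infty$. By Propositions 4 and 5, the low-lying levels have the same limit as those of $U_N=(p_1\oplus\dots\oplus p_N)w$, rescaled with $N$ in place of $B$. Here $\hat w$ is independent of the $p_j$ and has a $\mathcal K_N'$-invariant law on $\mathcal M_N$.

We check below that the distinct eigenphases of $U_N$ in $(0,\pi)$ have the Jacobi density
$$\text{const}\times\prod_{i<j\le R}|\cos\theta_i-\cos\theta_j|^\beta\prod_{i\le R}\sin^\alpha\theta_i,\qquad R=\frac{\mu N}{2g}+O(1),\tag{15}$$
with the tabulated exponents. For $\beta=1,2,4$ and $\alpha\ge0$, the smallest of the points $R\theta_i/\pi$ are known to converge to the same hard-edge process as the Gaussian ensemble with these exponents [22,23]. The densities for the standard symmetric spaces are listed in [22, Table 1], where $\alpha=2a+1$.

#### 1. The Andreev classes $C$ and $C$I

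The spaces $\mathcal M_N$ are $Sp(N)$ and $Sp(N)/U(N)$. Both are connected. They give (15) with $R=N$ and with $(\beta,\alpha)=(2,2)$ and $(1,1)$ respectively. In class $C$ the limiting form factor is $-1$ for $\tau<1$ and $0$ for $\tau>1$.

#### 2. The Andreev class $D$

The space $\mathcal M_N=O(4N)$ has two components. They are distinguished by the parity of the multiplicity of the eigenvalue $1$ of $U_N$. Closing bonds preserves this multiplicity, because $\dim\ker M_N=\dim\ker M$. Since $\det\mathcal S_B=1$, it is even.

Thus $U_N$ is Haar distributed in $SO(4N)$, up to probability $O(N^{-\infty})$. This gives $R=2N$ and $(\beta,\alpha)=(2,0)$. The limiting form factor is $1$ for $\tau<1$ and $0$ for $\tau>1$.

#### 3. The Andreev class $D$III

Here $U_N=J_1^{-1}J_2$, where $J_1=\bigoplus_j\omega p_j^\dagger$ and $J_2=\omega w$ are orthogonal complex structures on $\mathbb R^{4N}$. They have the same orientation exactly when the number of Kramers pairs at the eigenvalue $1$ is even. Closing bonds again preserves this number.

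To find its parity, write $F=e^{iH}$ with $H$ real symmetric, and deform $H$ to zero. Orientations do not change along the way. At $F=1$ we have $\mathcal S_B=\bigoplus_jp_j$. Each $p_j$ is a traceless Hermitian involution and contributes one Kramers pair at $1$. The parity is therefore that of $B$.

For even $B$ we obtain $SO(4N)/U(2N)$, with $R=N$ and $(\beta,\alpha)=(4,1)$.

For odd $B$ the matrix $U_N$ has the fixed eigenvalues $1,1,-1,-1$, and $R=N-1$. The Jacobian of the generalized Cartan decomposition [24] is $\prod|1-z|^{1/2}$, where $z$ runs over the eigenvalues $z\ne1$ of the adjoint action of $U_N$ on $\mathfrak{so}(4N)$. These eigenvalues are the pairwise products of eigenvalues of $U_N$. The four fixed eigenvalues thus contribute an extra factor $\sin^4(\theta_i/2)\cos^4(\theta_i/2)$ for each $i$. Hence $(\beta,\alpha)=(4,5)$, with one level at zero. This is $D$III-odd.

#### 4. The chiral classes $A$III, $BD$I and $C$II

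The matrix $\omega w$ is a traceless Hermitian involution on $\mathbb C^{4N}$, $\mathbb R^{4N}$ or $\mathbb H^{2N}$. So $\mathcal M_N$ is the connected Grassmannian of half-dimensional subspaces. This gives $(\beta,\alpha)=(2,1)$, $(1,0)$ and $(4,3)$, with $R=2N$, $2N$ and $N$.

Convergence in distribution is now established in all seven classes. The moment bound of Proposition 5 gives uniform integrability and controls the tails of Schwartz functions, so the stated moments converge. Finally, Poisson summation gives
$$\frac g{\mu B}\sum_{t\ge1}\phi(\tau_t)K_{1,t}=2\,\mathbb E\sum_j\int\phi(\tau)e^{2\pi i\kappa_j\tau}d\tau,$$
which proves (5) and completes the proof of the theorem. ∎

## IV. Conclusion

The chiral and Andreev star graphs follow the Gaussian ensembles near the symmetry point, in all correlation functions. The agreement found in [15] for two orders of the first-order form factor holds at all times, after averaging over any fixed smooth window in $\tau$. In class $D$III the parity of $B$ selects the subclass, although the two known short-time coefficients do not depend on it. The proof gives no rate of convergence in $B$, and it relies on the flatness condition (1). Graphs of bounded degree and Hamiltonian flows are not covered.
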